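# A short proof of the Lévy–Itô–Khintchine representation for combinatorial Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A combinatorial Lévy process is a Lévy process in the group of relational structures on $\mathbb N$ under symmetric difference. Crane showed that, in the exchangeable case, its rate measure is a mixture of dissociated laws plus terms indexed by integer partitions. We give a short, self-contained proof of this representation, for every signature and with uniqueness of all terms. We sort jumps by their *core*, the multiset of vertices shared by all the tuples they change. Nonempty cores yield the partition-indexed terms directly. On jumps with empty core, a comparison of odd and even labels shows that the rate measure is a countable sum of finite exchangeable measures. The Aldous–Hoover theorem is not needed.

## 1. Introduction

A Lévy process in a topological group has stationary, independent increments and càdlàg paths. In Euclidean space, the Lévy–Itô–Khintchine theorem lists the ingredients from which all such processes are built. Crane [4] found a counterpart for exchangeable processes on countable relational structures, where the group operation is symmetric difference. Two special cases convey its content.

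- *Set-valued processes*: a jump toggles either a single element or a positive fraction of all elements.
- *Graph-valued processes*: a jump is confined to one loop, to one pair of vertices, or to the edges at one vertex, or else it is drawn from a mixture of dissociated laws.

The general statement is [4, Theorem 4.18], reproduced below as Theorem 4.2. Our proof rests on two observations.

First, the multiset that indexes a jump in [4], defined there through infinitely many combinatorial limits, is simply the intersection of the tuples that the jump changes. This identity is deterministic (Lemma 6.3).

Second, almost every jump for which this intersection is empty changes a tuple with only even entries (Lemma 6.4). Sorting by the first such tuple cuts the measure into finite pieces, and each piece is exchangeable in the odd labels (Lemma 6.5). What remains is the classical theory of exchangeable probability measures.

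**1.1. Relationship to other literature.** The theorem, its notation, and the description of jumps by multisets are due to Crane [4], whose arXiv numbering we follow. The proof in [4, Lemmas 6.6–6.8] uses the Aldous–Hoover theorem, establishes the existence of limits for all substructures, takes a monotone limit of shifted measures, and ends with a case analysis of the multisets that can carry a nonzero limit. Our argument needs none of these steps. Crane and Towsner [5] give a related decomposition for a wider class of Markov processes, whose jumps are Lipschitz maps. We do not treat that setting.

The idea of restricting an infinite exchangeable measure to an event of finite mass and then discarding the labels involved appears in Bertoin's work on fragmentations [3] and again in [4]. Forsström, Gantert and Steif [6, Theorem 4.4] prove the set-valued case by reduction to finite exchangeable measures. At a more abstract level, Tsankov [9, Theorem 3.4], extending work of Nessonov [8], shows that nonsingular actions of the infinite symmetric group and related groups are unions of actions induced from probability-preserving actions of open subgroups. That theorem explains the shape of the representation, but it relies on a classification of unitary representations, and we do not use it.

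Our devices are also familiar ones. Splitting the labels into two infinite sets is standard in proofs of the Aldous–Hoover theorem; see [1, 2]. Invariance under injections is the contractability property of [7]. The comparison of two nested events of equal finite measure in Lemma 6.4 is the mechanism behind Poincaré recurrence. Proposition 6.1 is classical [1, 7], and we prove it for completeness. The contribution of this paper is the route through Lemmas 6.3–6.5.

**1.2. Outline.** Section 2 runs the argument for sets. Section 3 fixes notation, Section 4 states the theorems, and Section 5 gives examples. Section 6 contains the decomposition of exchangeable measures, and Section 7 applies it to processes. Section 8 has some final comments.

## 2. Exposition: set-valued processes

Let $\mu$ be a permutation-invariant measure on the nonempty subsets of $\mathbb N=\{1,2,\ldots\}$, with $\mu(\{A:1\in A\})<\infty$. The representation reads

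$$\mu=\int_{(0,1]}\mathrm{Bernoulli}(p)^{\otimes\mathbb N}\,\nu(dp)+\mathbf c\sum_{i\ge1}\epsilon_i,\tag{1}$$

where $\epsilon_i$ is the unit mass at $\{i\}$. Singletons account for the second term. Let $\mathcal C$ be the family of sets with at least two elements.

Fix an odd $i$, and compare the events

$$\{A\text{ contains }i\text{ and an even number}\}\subseteq\{A\text{ contains }i\text{ and another number}\}.$$

The first is the second with $\{i\}\cup2\mathbb N$ playing the role of $\mathbb N$, so the two have the same finite measure. Hence almost every $A\in\mathcal C$ contains an even number.

Now $\mu|_{\mathcal C}$ can be read off from the odd labels alone. Splitting according to the least even element of $A$ writes it as a countable sum of finite measures, each invariant under permutations of the odd labels. Applying de Finetti's theorem to each summand gives (1).

The general proof follows the same steps, with one minimality argument added.

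## 3. Combinatorial structures

**3.1. Sites and increments.** A *signature* is a list $\mathcal L=(i_1,\ldots,i_k)$ of integers $0\le i_1\le\cdots\le i_k$. An *$\mathcal L$-structure* over $S\subseteq\mathbb N$ is $M=(S;M_1,\ldots,M_k)$ with $M_j\subseteq S^{i_j}$, where $S^0$ consists of the empty tuple. These structures form the set $\mathcal L_S$.

A *site* is a pair $x=(j,a)$ with $a\in\mathbb N^{i_j}$, and the entries of $a$ are its *vertices*. We identify $M$ with the set of sites $(j,a)$ such that $a\in M_j$. Under symmetric difference $\triangle$, the set $\mathcal L_S$ is a group whose identity is the empty structure $\mathbf 0$.

For an injection $\varphi:S'\to S$, define $M^\varphi\in\mathcal L_{S'}$ by

$$(j,a)\in M^\varphi\iff(j,\varphi(a))\in M.$$

When $\varphi$ is an inclusion, this is the restriction $M|_{S'}$.

Write $[n]=\{1,\ldots,n\}$. We give $\mathcal L_{\mathbb N}$ the product topology and its Borel $\sigma$-field. A *cylinder* is a set $\{M:M|_{[n]}=A\}$, and it is *nonzero* if $A\ne\mathbf 0$. Our rate measures satisfy

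$$\mu(\{\mathbf 0\})=0\quad\text{and}\quad\mu(M|_{[n]}\ne\mathbf 0)<\infty\ \text{ for all }n.\tag{2}$$

Any two nonzero cylinders are nested or disjoint. They cover $\mathcal L_{\mathbb N}\setminus\{\mathbf 0\}$ and generate its Borel sets. A measure on this set that is finite on nonzero cylinders is therefore determined by its values on them.

**3.2. Exchangeability and combinatorial limits.** A measure on $\mathcal L_{\mathbb N}$ is *exchangeable* if it is invariant under $M\mapsto M^\sigma$ for every permutation $\sigma$ of $\mathbb N$. If $\mu$ is exchangeable and satisfies (2), then

$$\mu(M^\theta\in B)=\mu(B)\quad\text{for all injections }\theta:\mathbb N\to\mathbb N\text{ and Borel }B\not\ni\mathbf 0.\tag{3}$$

Indeed, $\theta$ agrees on each $[n]$ with a permutation, so (3) holds for nonzero cylinders.

A probability measure is *dissociated* if under it $M|_S$ and $M|_T$ are independent whenever $S\cap T=\emptyset$. Let $\mathcal E_{\mathcal L}$ be the space of exchangeable, dissociated probability measures, with the $\sigma$-field generated by the evaluations $W\mapsto W(B)$. Let $\mathbf 0_{\mathcal L}\in\mathcal E_{\mathcal L}$ be the point mass at $\mathbf 0$. For a measure $\nu$ on $\mathcal E_{\mathcal L}$, put

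$$\nu^*(B)=\int W(B)\,\nu(dW).\tag{4}$$

For $A\in\mathcal L_{[m]}$ and $n\ge m$, let $\delta_n(A;M)$ be the probability that $M^\varphi=A$ when $\varphi:[m]\to[n]$ is a uniformly random injection. Suppose that $\lim_n\delta_n(A;M)$ exists for every $m$ and $A$. These limits are consistent and invariant under relabeling, so they are the cylinder probabilities of an exchangeable probability measure $\|M\|$, the *combinatorial limit* of $M$. If some limit fails to exist, we follow [4] and set $\|M\|=\partial$, an extra symbol.

**3.3. Cores.** For finite multisets of $\mathbb N$, write $s\preceq s'$ if every multiplicity in $s$ is at most the corresponding one in $s'$. Intersections are formed by taking least multiplicities, and $|s|$ counts elements with multiplicity. We regard a site as the multiset of its vertices.

**Definition 3.1** (Core). The *core* of $M\ne\mathbf 0$ is the multiset $c(M)=\bigcap_{x\in M}x$. We write
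$$\mathcal C=\{M\in\mathcal L_{\mathbb N}\setminus\{\mathbf 0\}:c(M)=\emptyset\}.$$

Thus $M\in\mathcal C$ means that $M$ is nonempty and no vertex belongs to all of its sites. The map $c$ is Borel, $|c(M)|\le i_k$, and $c(M^{\sigma^{-1}})=\sigma(c(M))$ for every permutation $\sigma$.

## 4. Summary of main theorems

Fix a signature $\mathcal L$ with $i_k\ge1$.

**4.1. General combinatorial Lévy processes.** A *combinatorial Lévy process* is a càdlàg process $\mathbf X=(X_t,\,t\ge0)$ in $\mathcal L_{\mathbb N}$ with $X_0=\mathbf 0$ whose increments $X_t\triangle X_s$ are stationary and independent. It is *exchangeable* if $(X_t^\sigma,\,t\ge0)$ has the law of $\mathbf X$ for every permutation $\sigma$.

Given $\mu$ satisfying (2), take a Poisson point process on $[0,\infty)\times\mathcal L_{\mathbb N}$ with intensity $dt\otimes\mu$. Let $X_t^*$ be the symmetric difference of the structures that arrive by time $t$. This is well defined, because only finitely many of them contain any given site. We call $\mathbf X^*_\mu=(X_t^*,\,t\ge0)$ the *$\mu$-canonical process*.

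**Theorem 4.1** ([4, Theorems 4.6 and 4.13]). *Every combinatorial Lévy process $\mathbf X$ on $\mathcal L_{\mathbb N}$ has a unique rate measure $\mu$ satisfying (2) and*

$$\mu(M|_{[n]}=A)=\lim_{t\downarrow0}t^{-1}\,\mathbb P(X_t|_{[n]}=A),\qquad A\in\mathcal L_{[n]}\setminus\{\mathbf 0\},\ n\in\mathbb N.\tag{5}$$

*The processes $\mathbf X$ and $\mathbf X_\mu^*$ have the same finite-dimensional distributions. If $\mathbf X$ is exchangeable, then so is $\mu$.*

The nonzero cylinders are a base of compact open sets in $\mathcal L_{\mathbb N}\setminus\{\mathbf 0\}$, so (5) amounts to vague convergence on that space.

**4.2. Lévy–Itô structure.** We recall the definitions of [4, Section 4.3]. Let $s$ be a finite multiset. The *$s$-substructure* $M_s^*$ consists of the sites $x\in M$ such that either $s\preceq x$, or $x\preceq s$ and $x$ has the same distinct elements as $s$.

For $i_j\ge|s|$, a *template* is an $i_j$-tuple made of the elements of $s$, with their multiplicities, and $i_j-|s|$ blanks. Each template defines a relation of arity $i_j-|s|$ on $\mathbb N$, namely the set of ways to fill its blanks so as to obtain a tuple of $M_j$. These relations form a structure $M^*_{s,j}$. For $i_j<|s|$, this structure has no relations and counts as empty. Put

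$$\|M\|_s=(\|M^*_{s,1}\|,\ldots,\|M^*_{s,k}\|),$$

and write $\|M\|_s=\mathbf 0$ if every coordinate is the point mass at the empty structure. Finally, set

$$s_M=\bigcap\{s:\|M\|_s\ne\mathbf 0\}.$$

The multiplicities of a nonempty $s$, in nonincreasing order, form a partition $\lambda(s)\vdash|s|$. For a partition $\lambda=(\lambda_1,\ldots,\lambda_r)$, let $s_\lambda$ be the multiset in which each $i\le r$ occurs $\lambda_i$ times.

If $\lambda(s)=\lambda$, list the distinct elements of $s$ by decreasing multiplicity, with ties in increasing order. Let $\sigma_s$ be the permutation of $\mathbb N$ that sends each $i\le r$ to the $i$th element of this list and is increasing on $\mathbb N\setminus[r]$. Then $\sigma_s(s_\lambda)=s$, and $\sigma_{s_\lambda}$ is the identity.

We consider measures $\mu_\lambda$ on $\mathcal L_{\mathbb N}$ that satisfy (2) and

$$M^*_{s_\lambda}=M\quad\text{and}\quad s_M=s_\lambda\qquad\text{for }\mu_\lambda\text{-almost every }M.\tag{6}$$

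For such a measure, put

$$\mu_\lambda^*=\sum_{s:\,\lambda(s)=\lambda}\mu_\lambda\big(M^{\sigma_s^{-1}}\in\cdot\,\big).\tag{7}$$

**Theorem 4.2** (Lévy–Itô–Khintchine representation [4, Theorem 4.18]). *Let $\mathbf X$ be an exchangeable combinatorial Lévy process on $\mathcal L_{\mathbb N}$ with rate measure $\mu$. There are a unique measure $\nu_0$ on $\mathcal E_{\mathcal L}$ with*

$$\nu_0(\{\mathbf 0_{\mathcal L}\})=0\quad\text{and}\quad\int\big(1-W(M|_{[i_k]}=\mathbf 0)\big)\,\nu_0(dW)<\infty,\tag{8}$$

*and unique measures $\mu_\lambda$ satisfying (2) and (6), for $\lambda\vdash q$ and $1\le q\le i_k$, such that*

$$\mu=\nu_0^*+\sum_{q=1}^{i_k}\sum_{\lambda\vdash q}\mu_\lambda^*.\tag{9}$$

*They are given by*

$$\mu_\lambda=\mu|_{\{c(M)=s_\lambda\}},\qquad\nu_0=\mu(M\in\mathcal C,\ \|M\|\in\cdot\,).\tag{10}$$

## 5. Examples

**5.1. Graph-valued processes.** Let $\mathcal L=(2)$. A single loop at $i$ has core $\{i,i\}$. A nonempty subset of $\{(i,j),(j,i)\}$, with $i\ne j$, has core $\{i,j\}$. Any other nonempty graph whose edges all meet $i$ has core $\{i\}$. These three cases correspond to the partitions $(2)$, $(1,1)$ and $(1)$.

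A triangle has empty core and limit $\mathbf 0_{\mathcal L}$, so it fits none of the terms in (9). Lemma 6.4 is the step that rules out such jumps.

**5.2. Stars.** Place unit mass on each star $\{(i,j):j\ne i\}$, $i\in\mathbb N$. This measure is exchangeable and satisfies (2). The star at $1$ has $\|M\|_s\ne\mathbf 0$ for $s=\{1\}$ and for every $s=\{1,j\}$ with $j\neq1$. The multisets with nonzero limit therefore need not all have the same distinct elements, contrary to an intermediate assertion in the arXiv proof of [4, Lemma 6.8]. Their intersection is still the core $\{1\}$, and the theorem is unaffected.

## 6. Characterization of exchangeable $\sigma$-finite measures

**6.1. Limits of combinatorial structures.** We begin with the classical case of finite measures, which holds for any signature.

**Proposition 6.1.**

(a) *If $\pi$ is a finite exchangeable measure, then $\|M\|\in\mathcal E_{\mathcal L}$ for $\pi$-almost every $M$, and $\pi=\nu^*$ for $\nu=\pi(\|M\|\in\cdot\,)$.*

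(b) *If $W\in\mathcal E_{\mathcal L}$, then $\|M\|=W$ for $W$-almost every $M$.*

*Proof.* (a) We may assume that $\pi$ is a probability measure. Let $\mathcal G_n$ be the $\sigma$-field of events invariant under the permutations of $[n]$. For $A\in\mathcal L_{[m]}$ and $n\ge m$, the function $\delta_n(A;\cdot)$ is the average of $\mathbf 1\{M|_{[m]}=A\}$ over these permutations. Hence it equals $\pi(M|_{[m]}=A\mid\mathcal G_n)$. The $\mathcal G_n$ decrease, so the reverse martingale theorem gives convergence almost surely and in $L^1$. Thus $\|M\|$ exists almost surely, and $\pi=\int\|M\|\,\pi(dM)$, since the two sides agree on cylinders.

It remains to see that $\|M\|$ is dissociated. Two independent uniform injections $[m]\to[n]$ and $[m']\to[n]$ have disjoint ranges with probability at least $1-mm'/n$. Given that event, they form a uniform injection $[m+m']\to[n]$. Letting $n\to\infty$ shows that, under $\|M\|$, the restrictions to $[m]$ and $[m+m']\setminus[m]$ are independent. Exchangeability extends this to all disjoint finite sets, and hence to all disjoint sets.

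(b) Under $W$, the indicators $\mathbf 1\{M^\varphi=A\}$ and $\mathbf 1\{M^\psi=A\}$ are independent when $\varphi$ and $\psi$ have disjoint ranges. So $\delta_n(A;M)$ has mean $W(M|_{[m]}=A)$ and variance at most $m^2/n$. Its almost sure limit, which exists by (a), therefore equals that mean. $\square$

**6.2. Characterization of measures.**

**Theorem 6.2.** *Every exchangeable measure $\mu$ satisfying (2) has a unique representation (9) in which $\nu_0$ satisfies (8) and each $\mu_\lambda$ satisfies (2) and (6). The components are given by (10).*

The first lemma turns (6) into a condition on the core.

**Lemma 6.3.** *Every $M\ne\mathbf 0$ satisfies $M^*_{c(M)}=M$ and $s_M=c(M)$.*

*Proof.* The first identity holds because $c(M)\preceq x$ for all $x\in M$.

Let $(j,a)\in M$, and let $s$ be the multiset of $a$. Then $M^*_{s,j}$ consists of relations of arity $0$, and the one with template $a$ is nonempty. Thus $\|M\|_s\ne\mathbf 0$. Intersecting over the sites of $M$ gives $s_M\preceq c(M)$.

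Conversely, suppose that $c(M)\not\preceq s$. Then some vertex $v$ occurs more often in every site of $M$ than it does in $s$. So $v$ occurs in every tuple of every relation of every $M^*_{s,j}$. A uniform injection $[m]\to[n]$ misses $v$ with probability tending to $1$, so $\|M\|_s=\mathbf 0$. Hence $c(M)\preceq s_M$. $\square$

For the next two lemmas, let $\mu$ be as in Theorem 6.2. We use the following fact about injections $\theta:\mathbb N\to\mathbb N$:

$$M^\theta\in\mathcal C\ \Longrightarrow\ M\in\mathcal C.\tag{11}$$

It holds because the sites of $M^\theta$ are relabeled copies of some of the sites of $M$. Call a site *even* if it has no odd vertex.

**Lemma 6.4.** *For $\mu$-almost every $M\in\mathcal C$, some site of $M$ is even.*

*Proof.* For a site $x$, let $I_x$ consist of the even numbers together with the vertices of $x$. Choose a bijection $\theta:\mathbb N\to I_x$ that fixes the vertices of $x$, and put $B=\{M\in\mathcal C:x\in M\}$. By (11), $\{M^\theta\in B\}\subseteq B$. By (3) and (2), these two events have the same finite measure, so they differ by a null set. There are countably many sites, so almost every $M\in\mathcal C$ has this property:

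$$\text{for each }x\in M,\text{ no vertex belongs to all sites of }M|_{I_x}.$$

For such an $M$, choose $x\in M$ with the fewest distinct odd vertices. Suppose that $x$ has an odd vertex $v$. Then $M|_{I_x}$ has a site avoiding $v$. The odd vertices of that site form a proper subset of those of $x$, which contradicts the choice of $x$. So $x$ is even. $\square$

**Lemma 6.5.** *The measure $\mu|_{\mathcal C}$ is a countable sum of finite exchangeable measures.*

*Proof.* Enumerate the even sites as $x_1,x_2,\ldots$, and let $D_m$ be the event that $x_m$ is the first of them to belong to $M$. With $\theta(i)=2i-1$, define

$$\pi_m(B)=\mu\big(M^\theta\in B\cap\mathcal C,\ M\in D_m\big).$$

This measure is finite, since $\mu(x_m\in M)<\infty$.

Given a permutation $\sigma$, let $\tau$ fix the even numbers and send $2i-1$ to $2\sigma(i)-1$. The map $M\mapsto M^\tau$ preserves $\mu$ and $D_m$, and $(M^\tau)^\theta=(M^\theta)^\sigma$. Since $\mathcal C$ is invariant under relabeling, $\pi_m$ is exchangeable.

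By (11) and Lemma 6.4, the disjoint events $D_m$ cover $\{M^\theta\in\mathcal C\}$ up to a null set. Therefore, by (3),

$$\sum_m\pi_m(B)=\mu(M^\theta\in B\cap\mathcal C)=\mu(B\cap\mathcal C).\qquad\square$$

*Proof of Theorem 6.2. Existence.* Let $\mu_\lambda$ be the restriction of $\mu$ to $\{c(M)=s_\lambda\}$. It inherits (2) from $\mu$ and satisfies (6) by Lemma 6.3. By exchangeability, the term indexed by $s$ in (7) is the restriction of $\mu$ to $\{c(M)=s\}$. Every nonempty core has between $1$ and $i_k$ elements, so the double sum in (9) equals the restriction of $\mu$ to the complement of $\mathcal C$.

By Lemma 6.5 and Proposition 6.1(a), $\mu|_{\mathcal C}=\sum_{m\ge1}\nu_m^*$ for finite measures $\nu_m$ on $\mathcal E_{\mathcal L}$. Put $\nu_0=\sum_{m\ge1}\nu_m$. Then $\nu_0^*=\mu|_{\mathcal C}$, which proves (9). Condition (8) follows from (2), because $\nu_0(\{\mathbf 0_{\mathcal L}\})\le\nu_0^*(\{\mathbf 0\})=0$ and the integral in (8) equals $\nu_0^*(M|_{[i_k]}\ne\mathbf 0)$.

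*Uniqueness.* Consider any representation (9) with the stated properties. If $W\in\mathcal E_{\mathcal L}\setminus\{\mathbf 0_{\mathcal L}\}$, choose $n$ with $W(M|_{[n]}\ne\mathbf 0)>0$. Under $W$, the restrictions of $M$ to consecutive blocks of $n$ labels are i.i.d. after relabeling. Almost surely two of them are nonempty, so $W(\mathcal C)=1$. Thus $\nu_0^*$ is carried by $\mathcal C$.

By (6) and Lemma 6.3, the term indexed by $s$ in (7) is carried by $\{c(M)=s\}$. Restricting (9) to $\{c(M)=s_\lambda\}$ therefore gives the first formula in (10). Restricting it to $\mathcal C$ gives $\nu_0^*=\mu|_{\mathcal C}$. Proposition 6.1(b) now yields the second formula: for measurable $D\subseteq\mathcal E_{\mathcal L}$,

$$\mu(M\in\mathcal C,\ \|M\|\in D)=\int W(\|M\|\in D)\,\nu_0(dW)=\nu_0(D).\qquad\square$$

**Remark 6.6.** Lemma 6.3 does not require the limits in $\|M\|_s$ to exist. They do exist $\mu$-almost everywhere, so (6) does not depend on the convention involving $\partial$. To see this, take $n$ so large that $[n]$ contains the elements of $s$. The restriction of $\mu$ to $\{M|_{[n]}\ne\mathbf 0\}$ is finite and invariant under permutations that fix $[n]$ pointwise. Under this measure, each $M^*_{s,j}|_{\mathbb N\setminus[n]}$ is exchangeable, so it has a limit by Proposition 6.1(a). Deleting finitely many vertices changes no limiting density. Now let $n\to\infty$.

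## 7. Proofs of main theorems

*Proof of Theorem 4.1.* The process $(X_t|_{[n]},\,t\ge0)$ is right continuous and has stationary, independent increments in a finite group. It is therefore a continuous-time Markov chain on a finite set. For $A\ne\mathbf 0$, it jumps from any state $A'$ to $A'\triangle A$ at a finite rate $q_n(A)$, equal to the limit in (5). These rates determine its law.

By additivity, $q_n(A)$ is the sum of $q_{n+1}(A')$ over the extensions $A'\in\mathcal L_{[n+1]}$ of $A$. On each nonzero cylinder, Kolmogorov's extension theorem thus gives a finite measure with these values on its subcylinders. The maximal nonzero cylinders partition $\mathcal L_{\mathbb N}\setminus\{\mathbf 0\}$. Adding the measures on them gives a measure $\mu$ satisfying (2) and (5), and it is unique by Section 3.1.

For each $n$, the restriction of $\mathbf X_\mu^*$ to $[n]$ is a Markov chain started at $\mathbf 0$ with the same rates $q_n$. So $\mathbf X$ and $\mathbf X_\mu^*$ have the same finite-dimensional distributions.

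Finally, let $\mathbf X$ be exchangeable, let $\sigma$ be a permutation, and let $A\in\mathcal L_{[n]}\setminus\{\mathbf 0\}$. The event $\{M^\sigma|_{[n]}=A\}$ is a finite disjoint union of nonzero cylinders. Hence

$$\mu(M^\sigma|_{[n]}=A)=\lim_{t\downarrow0}t^{-1}\mathbb P(X_t^\sigma|_{[n]}=A)=\mu(M|_{[n]}=A),$$

and $\mu$ is exchangeable. $\square$

*Proof of Theorem 4.2.* By Theorem 4.1, the rate measure is exchangeable and satisfies (2). Apply Theorem 6.2. $\square$

## 8. Closing remarks

The proof shows that, for almost every jump, having empty core is equivalent to having a nonzero combinatorial limit. The term of (9) responsible for a jump can therefore be identified by intersecting its tuples, without computing any density.

Lemmas 6.4 and 6.5, which carry the whole passage from finite to infinite measures, never refer to the arities. They use only exchangeability, the countability of the set of sites, and the fact that each site changes at a finite rate. The path properties of the projected process $(\|X_t\|,\,t\ge0)$ in [4, Theorems 4.19 and 4.20] are separate results, which we have not revisited.
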